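\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\K}{\mathcal{K}}

\title{Minimal submatrices, restricted invertibility and a homothetic
Gauss--Lucas theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give elementary, self-contained proofs of Ravichandran's restricted
invertibility theorem and of his quantitative Gauss--Lucas theorem, both with
their original constants. The first follows from a minimality argument and one
use of Cauchy--Schwarz. For the second we prove more: if $p$ has degree $n$
and $c\geq\frac12$, the convex hull of the roots of $p^{(\lceil cn\rceil)}$
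fits inside a translate of the convex hull of the roots of $p$ scaled by
$2\sqrt{c-c^2}$. The area bound $4(c-c^2)$ is then immediate. This also
repairs a gap in the original passage from widths to areas.
\end{abstract}

\section{Introduction}

The restricted invertibility principle of Bourgain and Tzafriri \cite{BT} finds
many well conditioned columns in any matrix whose singular values are spread
out. For a nonzero operator $T$ defined on $\mathbb{C}^n$, this spread is
measured by the stable rank $\|T\|_2^2/\|T\|^2$, or by the larger modified
stable rank $\|T\|_2^4/\|T\|_4^4$. The subscripts denote Schatten norms.

Spielman and Srivastava \cite{SS} used the barrier method of \cite{BSS} to
select $\delta$ times the stable rank many columns, with least singular value
at least $(1-\sqrt\delta)\|T\|_2/\sqrt n$. Marcus, Spielman and Srivastava
\cite{MSS} reached the modified stable rank by means of interlacing
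polynomials; see \cite{NY,Xie} for related estimates. Ravichandran
\cite[Theorem 1.9]{Rav} improved the constant as follows. We write $\tr$ for
the normalized trace and $A_S$ for the principal submatrix with rows and
columns in $S$.

\begin{theorem}[Ravichandran]\label{RI}
Let $A\in M_n(\mathbb{C})$ be positive semidefinite and nonzero, let
$0\leq\delta\leq1$ and put $c=\delta\,\tr(A)^2/\tr(A^2)$. There is a set
$S\subset[n]$ of size $\lceil cn\rceil$ with
\[A_S\succeq \tr(A)\left(\sqrt{1-c}-\sqrt{\delta-c}\right)^2 I.\]
\end{theorem}

For $A=T^*T$ this selects $\lceil\delta\|T\|_2^4/\|T\|_4^4\rceil$ columns with
least singular value at least $(\sqrt{1-c}-\sqrt{\delta-c})\|T\|_2/\sqrt n$.
Since $\sqrt{1-c}-\sqrt{\delta-c}\geq1-\sqrt\delta$, it contains the two
earlier bounds. Applied to $I-A$, it bounds the norm of a principal submatrix
of a positive contraction $A$.

The proof in \cite{Rav} compares submatrices with derivatives of the
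characteristic polynomial, estimates how far a barrier can be moved at each
step, and solves an extremal problem with two moment constraints. The proofs in
\cite{SS,MSS} also need an estimate for a moving barrier. Our main observation
is that if the barrier is placed extremally, the sign of a first derivative is
all one needs.

For a finite list $\xi$ of real numbers and $b>0$ with all $\xi_i>-b$, let
\[f(\xi,b)=\sum_i\frac{\xi_i}{\xi_i+b}=\sum_i\left(1-\frac{b}{\xi_i+b}\right).\]
Given $t>0$, call $\xi$ \emph{$t$-positive} if $f(\xi,b)\geq t$ for some such
$b$. Each summand is less than $1$, so a $t$-positive list has more than $t$
entries.

\begin{theorem}\label{key}
Let $t>0$.
\begin{enumerate}
\item[(a)] A hermitian matrix whose eigenvalues are $t$-positive has a positive
semidefinite principal submatrix of size greater than $t$.
\item[(b)] A real rooted polynomial whose roots are $t$-positive has a
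derivative, possibly of order zero, of degree greater than $t$ and with no
negative root.
\end{enumerate}
\end{theorem}

We prove this in Section 2. Theorem \ref{RI} follows from part (a) by the short
calculation in Section 3, with no use of polynomials.

The other principal result of \cite{Rav}, Theorem 1.13 there, concerns the
convex hull $\K(p)$ of the roots of a complex polynomial and its area
$|\K(p)|$. It is the second assertion of the next theorem.

\begin{theorem}\label{GL}
Let $p$ have degree $n$ and let $\frac12\leq c\leq1$. Then
$\K(p^{(\lceil cn\rceil)})$ is contained in a translate of
$2\sqrt{c-c^2}\,\K(p)$. In particular,
\[|\K(p^{(\lceil cn\rceil)})|\leq4(c-c^2)\,|\K(p)|.\]
\end{theorem}

\begin{remark}
The argument in \cite{Rav} combines the barrier method with majorization
theorems of Pereira \cite{Per}, Malamud \cite{Mal} and Borcea and Br\"and\'en
\cite{BB} to show that every width shrinks by the factor $2\sqrt{c-c^2}$. It
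then infers the area bound. That inference, as written in the arXiv version, is
not valid; see Section \ref{widths}. We know of no earlier complete proof of
the area bound.
\end{remark}

Our proof follows the idea of the textbook proof of the Gauss--Lucas theorem.
In Section 4 we write each root of the derivative as an explicit average of the
roots of $p$. In Section 5 we show that the weights have a lower bound that is
the same for every root of the derivative. This common part is the translation,
and the mass left over is the scaling factor. No majorization theory is needed.

\section{The method of minimal submatrices}

\begin{lemma}\label{least}
If $\xi$ is $t$-positive and has a negative entry, there is $b>-\min\xi$ with
\[f(\xi,b)\geq t\qquad\text{and}\qquad
b\sum_i\frac1{(\xi_i+b)^2}\geq\sum_i\frac1{\xi_i+b}.\]
\end{lemma}

\begin{proof}
As $b$ decreases to $-\min\xi$, the function $f(\xi,b)$ tends to $-\infty$. So
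there is a least $b$ with $f(\xi,b)\geq t$. At this point
$\partial f/\partial b\geq0$, which is the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
(a) Let $X$ be a smallest principal submatrix with $t$-positive eigenvalues.
Its size exceeds $t$. Suppose it has a negative eigenvalue, take $b$ from Lemma
\ref{least} and put $G=(X+bI)^{-1}\succ0$. Then $b\Tr(G^2)\geq\Tr(G)$, so some
index $i$ has $b(G^2)_{ii}\geq G_{ii}$.

Let $Y$ be $X$ without its $i$th row and column. Then $Y+bI\succ0$. By the
Schur complement formula, $G-Ge_ie_i^*G/G_{ii}$ is $(Y+bI)^{-1}$ with a zero
row and column inserted. Hence
\[\Tr(Y+bI)^{-1}=\Tr(G)-\frac{(G^2)_{ii}}{G_{ii}}.\]
Passing from $X$ to $Y$ therefore changes $f$ by $-1+b(G^2)_{ii}/G_{ii}\geq0$.
So $Y$ has $t$-positive eigenvalues, contrary to the choice of $X$.

(b) Let $q$ be the last derivative whose list of roots $\xi$ is $t$-positive.
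Its degree exceeds $t$. Suppose it has a negative root, take $b$ from Lemma
\ref{least}, and put $\Phi=\sum(\xi_i+b)^{-1}$ and $\Psi=\sum(\xi_i+b)^{-2}$.
The roots $\eta_j$ of $q'$ are real and exceed $-b$. Taking the logarithmic
derivative of $q'=q\cdot(q'/q)$ at $-b$ gives
$\sum(\eta_j+b)^{-1}=\Phi-\Psi/\Phi$. Passing from $q$ to $q'$ thus changes $f$
by $-1+b\Psi/\Phi\geq0$, again a contradiction.
\end{proof}

\begin{remark}
The proof of (a) is an algorithm: while there is a negative eigenvalue, lower
$b$ as far as possible and delete an index with $b(G^2)_{ii}\geq G_{ii}$. The
resolvent potential comes from \cite{BSS}. The closest earlier argument is the
deletion algorithm in \cite[Section 3]{Rav}, which is analysed there through
the moving barrier estimate. Greedy deletion guided by the trace of an inverse
also appears in \cite{AB}, and an adaptively chosen barrier in \cite{KO}.
\end{remark}

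\section{Optimization}

For $\mu_1,\dots,\mu_n\geq0$ and $\theta,\beta>0$, we have the identity
\begin{equation}\label{shift}
f(\mu-\theta,\theta+\beta)=\sum_i\frac{\mu_i-\theta}{\mu_i+\beta}
=\left(1+\frac\theta\beta\right)\sum_i\frac{\mu_i}{\mu_i+\beta}
-\frac{n\theta}\beta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{RI}]
There is nothing to prove if $\delta$ is $0$ or $1$. Otherwise scale so that
$\tr(A)=1$. Then $\delta/c=\tr(A^2)\geq1$, with equality only in the trivial
case $A=I$. So assume $0<c<\delta<1$, and set
\[u=\sqrt{1-c},\qquad v=\sqrt{\delta-c},\qquad \theta=(u-v)^2,\qquad
\beta=\frac{v(u-v)}c.\]
By Cauchy--Schwarz, the eigenvalues $\mu_i$ of $A$ satisfy
\[\sum_i\frac{\mu_i}{\mu_i+\beta}\geq
\frac{(\sum\mu_i)^2}{\sum\mu_i(\mu_i+\beta)}
=\frac{n}{\delta/c+\beta}=\frac{cn}{c+uv}.\]
We have $\theta/\beta=c(u-v)/v$ and $1+\theta/\beta=u(c+uv)/v$, so
\eqref{shift} gives
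\[f(\mu-\theta,\theta+\beta)\geq\frac{cnu}v-\frac{cn(u-v)}v=cn.\]
By Theorem \ref{key}(a), $A-\theta I$ has a positive semidefinite principal
submatrix of size greater than $cn$. Take any $\lceil cn\rceil$ of its indices.
\end{proof}

\section{Averaging relations for polynomial roots}

We now turn to Theorem \ref{GL}. Let $p$ have distinct roots
$\lambda_1,\dots,\lambda_n$, let $1\leq k\leq n-2$, and put
\[m=n-k,\qquad a=k+1,\qquad d=m-1.\]

\begin{proposition}\label{weights}
For each root $z$ of $p^{(k)}$ there are probability vectors $P,Q$ with
$\sum P_i\lambda_i=\sum Q_i\lambda_i=z$ and
$\sigma^2:=\sum Q_i|\lambda_i-z|^2>0$ such that, writing
$g_i=|\lambda_i-z|/\sigma$,
\begin{enumerate}
\item[(a)] $\left(\sqrt{aP_i}+g_i\sqrt{dQ_i}\right)^2+2g_i^2Q_i\geq1$ for
every $i$;
\item[(b)] $\sum Q_i\xi_i\geq0$ for every $d$-positive
$\xi\in\mathbb{R}^n$.
\end{enumerate}
\end{proposition}

Part (b) uses the recursion of Marcus and Lopes \cite{ML} for ratios of the
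elementary symmetric polynomials $e_j$, read in terms of parallel sums as in
\cite{AMT}.

\begin{proof}
Put $x_i=z-\lambda_i$, so that $p^{(k)}(z)=0$ says $e_m(x)=0$. Write
$x^A=\prod_{i\in A}x_i$, write $x_S$ for the sublist indexed by $S$, and
abbreviate $S\setminus\{i\}$ to $S-i$. Define
\[N_j(S)=\sum_{\substack{A,B\subset S\\|A|=|B|=j}}
\frac{x^A\,\overline{x^B}}{1+|A\setminus B|}.\]
With $\gamma_{j,l}=l!\,(j-l)!/(j+1)!$, the beta integral gives, for any two
sets $A$ and $B$,
\begin{equation}\label{kernel}
\frac1{1+|A\setminus B|}
=\int_0^1s^{|A\setminus B|}\big(s+(1-s)\big)^{|A\cap B|}\,ds
=\sum_{T\subset A\cap B}\gamma_{|A|,|T|}.
\end{equation}
Thus $N_j(S)$ is a sum of squares:
\begin{equation}\label{sos}
N_j(S)=\sum_{T\subset S,\ |T|\leq j}\gamma_{j,|T|}\,|E_j^T|^2,\qquad
E_j^T=\sum_{T\subset A\subset S,\ |A|=j}x^A.
\end{equation}
We also have
\begin{align}
\sum_{i\in S}x_iN_j(S-i)&=e_{j+1}(x_S)\,\overline{e_j(x_S)},\label{I}\\
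\sum_{i\in S}N_j(S-i)&=(|S|-j+1)N_j(S)-|e_j(x_S)|^2,\label{II}\\
\sum_{i\in S}|x_i|^2N_{j-1}(S-i)&=(j+1)N_j(S)-|e_j(x_S)|^2.\label{III}
\end{align}
To check these, fix a monomial $x^A\overline{x^B}$ and let $h=|A\setminus B|$.
On the left of \eqref{I} it occurs $h$ times with coefficient $1/h$. On the
left of \eqref{II} and \eqref{III} it occurs $|S|-j-h$ and $j-h$ times
respectively, with coefficient $1/(1+h)$.

Let $N=N_m([n])$. At most one $x_i$ vanishes, so the terms of \eqref{sos} with
$|T|=m$ show that $N>0$. Since $e_m(x)=0$, the identities \eqref{II} and
\eqref{III} let us define probability vectors $P,Q$ and a number $\sigma>0$ by
\begin{equation}\label{PQ}
N_m([n]-i)=aN\,P_i,\qquad N_{m-1}([n]-i)=\frac{(m+1)N}{\sigma^2}\,Q_i,
\end{equation}
and they give $\sigma^2=\sum Q_i|x_i|^2$. By \eqref{I},
$\sum P_ix_i=\sum Q_ix_i=0$.

(a) Sort the terms of $N$ according to which of $A,B$ contain $i$, and apply
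\eqref{kernel} to the mixed terms. With $S=[n]-i$ and $E_j^T$ as in
\eqref{sos},
\[N=N_m(S)+|x_i|^2N_{m-1}(S)+2\operatorname{Re}\sum_{T\subset S,\ |T|<m}
\gamma_{m,|T|}\,E_m^T\,\overline{x_iE_{m-1}^T}.\]
The term $T=\emptyset$ is at most $0$, because
$E_m^\emptyset+x_iE_{m-1}^\emptyset=e_m(x)=0$. In the other terms,
$\gamma_{m,|T|}\leq\frac{m-1}{m+1}\gamma_{m-1,|T|}$. Cauchy--Schwarz and
\eqref{sos} give
\[N\leq N_m(S)+|x_i|^2N_{m-1}(S)
+2|x_i|\sqrt{\tfrac{m-1}{m+1}\,N_m(S)\,N_{m-1}(S)}.\]
By \eqref{PQ} this reads $1\leq aP_i+(d+2)g_i^2Q_i+2g_i\sqrt{adP_iQ_i}$, which
is (a).

(b) Let $|S|=k+j$ with $2\leq j\leq m$. Deleting an entry lowers $f$ by less
than $1$, so $\xi_S$ is $(j-1)$-positive. By Theorem \ref{key}(b) and Rolle's
theorem, the $k$th derivative of $\prod_{i\in S}(y-\xi_i)$ has nonnegative
roots. It suffices to prove (b) after adding an arbitrarily small positive
constant to $\xi$, so we may assume these roots are positive for all such $S$.
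Reading off coefficients, $e_0(\xi_S),\dots,e_j(\xi_S)$ are then positive.

For $|S|=k+j$ with $1\leq j\leq m$, we claim that
\[L(S):=\sum_{i\in S}\xi_iN_{j-1}(S-i)\geq\rho(S)\,|e_{j-1}(x_S)|^2,
\qquad\text{where }\rho(S)=\frac{e_j(\xi_S)}{e_{j-1}(\xi_S)}.\]
The case $S=[n]$ proves (b). For $j=1$ the claim is an equality. For $j\geq2$
put $\rho_i=\rho(S-i)$, $u_i=e_{j-1}(x_{S-i})$ and $v_i=x_ie_{j-2}(x_{S-i})$,
so that
\[u_i+v_i=e_{j-1}(x_S),\qquad
\xi_i+\rho_i=\frac{e_{j-1}(\xi_S)}{e_{j-2}(\xi_{S-i})}>0.\]
Expanding each $jN_{j-1}(S-i)$ by \eqref{III} and using induction,
\begin{align*}
jL(S)=\sum_{i\in S}\left(\xi_i|u_i|^2+|x_i|^2L(S-i)\right)
&\geq\sum_{i\in S}\left(\xi_i|u_i|^2+\rho_i|v_i|^2\right)\\
&=\sum_{i\in S}
\frac{\xi_i\rho_i|u_i+v_i|^2+|\xi_iu_i-\rho_iv_i|^2}{\xi_i+\rho_i}.
\end{align*}
Discard the second square. The claim follows, since
\[\sum_{i\in S}\frac{\xi_i\rho_i}{\xi_i+\rho_i}
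=\sum_{i\in S}\frac{\xi_ie_{j-1}(\xi_{S-i})}{e_{j-1}(\xi_S)}
=j\rho(S).\qedhere\]
\end{proof}

\section{A quantitative Gauss--Lucas theorem}

Keep the notation of Section 4, assume $k>m$, and note that $a+d=n$. Put
\[\kappa=\sqrt{\frac da},\qquad
\theta=\frac{(1-\kappa)^2}{1+\kappa^2}=1-\frac{2\sqrt{ad}}n,\qquad
\omega=\frac{1-\kappa^2}{1+\kappa^2}=\frac{a-d}n.\]
All three lie in $(0,1)$. Proposition \ref{weights}(a) bounds the weights from
below once $g_i$ is bounded from above, and part (b) supplies such a bound in
suitable coordinates. These coordinates are a location and scale estimate of
the kind studied in \cite{KT}, and a relative of the conformal barycenter of
\cite{DE}.

\begin{lemma}\label{centre}
After translating and scaling the roots, we have
\begin{equation}\label{norm}
\sum_i\frac1{1+\kappa|\lambda_i|^2}=\frac n{1+\kappa},
\end{equation}
and $\theta(1+g_i^2)\leq1+|\lambda_i|^2$ for every root $z$ of $p^{(k)}$ and
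every $i$.
\end{lemma}

\begin{proof}
For $\zeta\in\mathbb{C}$ and $s>0$, consider
\[\sum_i\log\left(s+|\lambda_i-\zeta|^2\right)-\frac n{1+\kappa}\log s.\]
The roots are distinct and $1<n/(1+\kappa)<n$, so this tends to $+\infty$ as
$s\to0$ or $s\to\infty$, uniformly in $\zeta$. It also does so as
$\zeta\to\infty$ with $s$ in a compact range. Hence it has a minimum, and we
choose coordinates that put the minimum at $\zeta=0$, $s=1/\kappa$. The
vanishing of the derivatives there gives \eqref{norm}, and says that the
probability vector
\[\nu_i=\frac{1+\kappa}{n(1+\kappa|\lambda_i|^2)}\]
has $\sum\nu_i\lambda_i=0$. Since $\sum\nu_i(1+\kappa|\lambda_i|^2)=1+\kappa$,
it also has $\sum\nu_i|\lambda_i|^2=1$.

Let $\ell(y)=\ell_0+\ell_1y$ with $|\ell_0|^2+|\ell_1|^2=1$, and put
$\mu_i=|\ell(\lambda_i)|^2$ and $\beta=1/\kappa-1$. Then $\sum\nu_i\mu_i=1$ and
$\mu_i\leq1+|\lambda_i|^2$, so
\[\sum_i\frac{\mu_i}{\mu_i+\beta}\geq
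\sum_i\frac{\kappa\mu_i}{1+\kappa|\lambda_i|^2}=\frac{n\kappa}{1+\kappa}.\]
By \eqref{shift},
\[f(\mu-\theta,\theta+\beta)\geq n\,\frac{\kappa-\theta/\beta}{1+\kappa}
=\frac{n\kappa^2}{1+\kappa^2}=d.\]
Proposition \ref{weights}(b) gives $\sum Q_j\mu_j\geq\theta$. By homogeneity,
every complex affine function $\ell$ satisfies
\[\sum_jQ_j|\ell(\lambda_j)|^2\geq\theta\left(|\ell_0|^2+|\ell_1|^2\right)
\geq\frac{\theta\,|\ell(\lambda_i)|^2}{1+|\lambda_i|^2}.\]
Now take $\ell(y)=1+\overline{(\lambda_i-z)}(y-z)/\sigma^2$. Both the left side
and $\ell(\lambda_i)$ equal $1+g_i^2$.
\end{proof}

The next inequality absorbs the term $2g_i^2Q_i$ in Proposition
\ref{weights}(a).

\begin{lemma}\label{num}
If $u,v\geq0$ and $(u+v)^2+2v^2/d\geq1$, then for $0<V<1$,
\[u^2+\frac{1-V}V\,v^2\geq1-\left(1+\frac9{16d}\right)V.\]
\end{lemma}

\begin{proof}
Let $s=u+v$. If $s\geq1$, the left side is at least $1-V$ by Cauchy--Schwarz.
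If $s<1$, then
\[(1-v)^2-u^2=(1-s^2)\left(1-\frac{2v}{1+s}\right)
\leq\frac{2v^2(1-v)}d\leq\frac v{2d}.\]
So the left side is at least
$1-2(1+\frac1{4d})v+v^2/V\geq1-(1+\frac1{4d})^2V$, and
$(1+\frac1{4d})^2\leq1+\frac9{16d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GL}]
Let $k=\lceil cn\rceil$ and $m=n-k$. As $c-c^2$ decreases on $[\frac12,1]$, it
is enough to obtain the factor $2\sqrt{km}/n$. If $m\leq1$, then $p^{(k)}$ has
at most one root. If $k=m$, the claim is the classical Gauss--Lucas theorem. So
let $k>m\geq2$. By continuity of roots we may assume that $p$ has distinct
roots; the translation vectors stay bounded under approximation, so a
subsequence of them converges.

Use the coordinates of Lemma \ref{centre} and set
$V_i=1-\omega/(1+\kappa|\lambda_i|^2)$. Let $z$ be a root of $p^{(k)}$. Since
$1-\omega=\kappa(1-\theta)$, that lemma gives
\[\frac{1-V_i}{V_i}\,g_i^2
=\frac{\omega g_i^2}{\kappa(1-\theta+|\lambda_i|^2)}
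\leq\frac\omega{\kappa\theta}=\frac{1+\kappa}{\kappa(1-\kappa)}.\]
Apply Lemma \ref{num} with $u=\sqrt{aP_i}$, $v=g_i\sqrt{dQ_i}$ and $V=V_i$, and
multiply by $(1-\kappa)/n$. The result is
\[\pi_i:=\frac{(1-\kappa)P_i+\kappa(1+\kappa)Q_i}{1+\kappa^2}\ \geq\
\frac{1-\kappa}n\left(1-V_i-\frac{9V_i}{16d}\right)=:w_i.\]
Here $\pi$ is a probability vector with $\sum\pi_i\lambda_i=z$, while the real
numbers $w_i$ do not depend on $z$. With $r=1-\sum w_i$,
\[z=\sum_iw_i\lambda_i+\sum_i(\pi_i-w_i)\lambda_i\ \in\
\sum_iw_i\lambda_i+r\,\K(p).\]
So a single translate of $r\K(p)$ contains all the roots of $p^{(k)}$.

It remains to bound $r$. By \eqref{norm}, the average of the $V_i$ is
$\kappa(1+\kappa)/(1+\kappa^2)$, so
$\sum w_i=\theta-\frac9{16d}\kappa\omega$. Let $D=a-d$ and note that
$3\leq D\leq ad$. Then
\[(nr)^2=\left(2\sqrt{ad}+\frac{9D}{16\sqrt{ad}}\right)^2
\leq4ad+\frac83D\leq4(ad+D-1)=4km.\qedhere\]
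\end{proof}

\section{Conclusion}

We close by explaining why widths alone do not give the area bound, and by
noting that the scaling factor cannot be lowered.

\subsection{Widths and areas}\label{widths}

The last step in \cite[Section 6]{Rav} uses only that two convex polygons have
a common centroid and that their widths have ratio at most $r$ in every
direction. This does not bound the ratio of their areas by $r^2$. Let $K$ be
the triangle whose vertices are the cube roots of unity. Its difference body
$K-K$ is a regular hexagon of area $6|K|$. For $0<r\leq\frac12$, the hexagon
$L=\frac r2(K-K)$ lies in $K$, has the same centroid, and is exactly $r$ times
as wide in every direction. Yet $|L|=\frac32r^2|K|$. Containment in a translate
of $rK$ controls widths and areas together.

\subsection{Tightness of bounds}

For $n$ even, $p(z)=(z^2-1)^{n/2}$ and $k\geq n/2$, the derivative $p^{(k)}$ is
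a Jacobi polynomial of degree $n-k$ with both parameters equal to $k-n/2$. As
$n\to\infty$ with $k/n\to c\in[\frac12,1)$, its extreme roots tend to
$\pm2\sqrt{c-c^2}$ \cite{MSV}. The scaling factor in Theorem \ref{GL} is
therefore the best one that is independent of $n$. These hulls have no
interior, and we do not claim that the constant for areas is optimal.

\end{document}
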